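# AN ELEMENTARY PROOF OF ADAPTIVITY FOR GOODNESS-OF-FIT TESTS IN A DENSITY MODEL

Claude

*Autonomous unpublished manuscript*

Fromont and Laurent [*Ann. Statist.* **34** (2006) 680–720] gave an oracle condition for the power of a multiple test of "$f=f_0$", deduced that the test attains Ingster's adaptive rates, and extended the analysis to translation/scale families. Their proofs depend on a deep exponential inequality for $U$-statistics. We obtain these results from Markov's inequality and one stopping time. The point is that the degenerate part of the test statistic is a martingale which bounds its own conditional variance. Our remainder terms are slightly smaller and, for composite hypotheses, a first moment replaces an exponential one. We also show that the published oracle condition needs a small correction when a critical value is negative, and we prove it in corrected form. The rates are unaffected.

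**1. Introduction.** Let $X_1,\dots,X_n$ be a sample from an unknown density $f$ on $\mathbb R$. To decide whether $f$ equals a given density $f_0$, Fromont and Laurent [6] estimate $\|f-f_0\|_2^2$ at several resolutions $D$ and compare each estimator with one of its null quantiles. Their main result is that this test detects alternatives of unknown smoothness $s$ at distance $(\sqrt{\log\log n}/n)^{2s/(4s+1)}$, the rate shown to be optimal by Ingster [12].

The result has two parts. Theorem 1 of [6] gives a condition for power in terms of the null quantiles. Corollary 1 of [6] turns this condition into a rate by bounding the $(1-u)$ quantile at resolution $D$, with leading term $\sqrt{D\log(1/u)}/n$. Both parts, and the theorem on composite hypotheses, rest on the exponential inequality of Houdré and Reynaud-Bouret [11], or alternatively on that of Giné, Latała and Zinn [8]. These rest in turn on Talagrand's inequality for empirical processes.

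It has since become standard that a second moment is enough for the first part. See Fromont, Laurent and Reynaud-Bouret [7], who treat a two-sample problem in this way. We follow them here and claim no novelty for that idea. The difficulty lies in the quantiles. The bound obtained in [7] for bootstrap quantiles is linear in $\log(1/u)$, which leads to $\log\log n$ in place of its square root. Recent analyses of related tests, such as [4] and [13], still call on general concentration theorems for $U$-statistics.

Our purpose is to remove this ingredient without weakening the conclusions. The degenerate part of the statistic is a multiple of $W_n$, where $W_k=\sum_{i<j\le k}\langle\xi_i,\xi_j\rangle$ and the $\xi_i$ are independent centered vectors. We look at the increment $\langle\xi_k,\xi_1+\dots+\xi_{k-1}\rangle$ in two ways.

(a) Given the past, its variance is at most a constant times $|\xi_1+\dots+\xi_{k-1}|^2=\sum_{i<k}|\xi_i|^2+2W_{k-1}$. The variance is therefore under control until $W$ itself becomes large.

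(b) Given $\xi_k$, it is a sum of independent bounded real variables. It is therefore rarely large.

Together these remarks give the required exponential bound in half a page (Lemma 1). No empirical process, decoupling argument or chaos inequality is involved.

The ingredients have a history. Martingales were used for degenerate $U$-statistics by Bickel and Ritov [2] and in [11]. The supermartingale in (a) is a crude form of Freedman's [5]. Expanding a squared norm and stopping the cross terms is a device of Dani, Hayes and Kakade [3] for linear bandits, developed further in [14]. Harvey, Liaw, Plan and Randhawa [9] give a general inequality for martingales that bound their own variance. The computation in (b) is Bennett's [1]. Our contribution is to combine (a) with (b), which covers all the resolutions used in [6] with no logarithmic loss.

Section 2 deals with simple hypotheses and Section 3 with composite ones. The proofs, which are self-contained, are given in Section 4.

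**2. Testing a simple hypothesis.** Throughout, $n\ge2$ and $\alpha,\beta\in\,]0,1[$. We write $t_+=\max(t,0)$.

2.1. *Description of the test.* An index $m=(l,D)$ designates one of the following orthonormal systems $\{p_k,\ k\in\mathcal L_m\}$ of $\mathbb L_2(\mathbb R)$.

(i) For $l=1$ and $D\in\mathbb D_1=\mathbb N^*$: the functions $\sqrt D\,\mathbb I_{[k/D,(k+1)/D[}$, $k\in\mathbb Z$.

(ii) For $l=2$ and $D\in\mathbb D_2=\{2^J,\ J\in\mathbb N\}$: the functions $\sqrt D\,\varphi(D\cdot-k)$, $k\in\mathbb Z$, where $\varphi$ is the bounded, compactly supported scaling function of an orthonormal wavelet basis.

(iii) For $l=3$ and $D\in\mathbb D_3=\mathbb N^*$: the first $D+1$ elements of the trigonometric basis of $\mathbb L_2([0,1])$, extended by zero.

Let $\Pi_m$ be the orthogonal projection onto the closed span of the system. Apart from orthonormality, this section uses only the bound

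$$
\sup_{x}\sum_{k\in\mathcal L_m}p_k^2(x)\le\kappa D,\qquad \kappa=\max\Big(3,\ \sup_x\sum_{k\in\mathbb Z}\varphi^2(x-k)\Big).\tag{2.1}
$$

Choose sets $\mathcal D_l\subset\mathbb D_l$, not all empty, and put $\mathcal M=\{(l,D):\ 1\le l\le 3,\ D\in\mathcal D_l\}$. Define

$$
\hat T_m=\frac1{n(n-1)}\sum_{i\ne j}\sum_{k\in\mathcal L_m}p_k(X_i)p_k(X_j)+\|f_0\|_2^2-\frac2n\sum_{i=1}^nf_0(X_i),
$$

and write $t_m(u)$ for its $(1-u)$ quantile when $f=f_0$. The test of [6] rejects when $T_\alpha>0$, where

$$
T_\alpha=\sup_{m\in\mathcal M}\big(\hat T_m-t_m(u_\alpha)\big),\qquad
u_\alpha=\sup\big\{u\in\,]0,1[\,:\ \mathbb P_{f_0}\big(\exists m\in\mathcal M,\ \hat T_m>t_m(u)\big)\le\alpha\big\}.
$$

2.2. *The power of the test.*

THEOREM 1. *Suppose that $f_0\in\mathbb L_2(\mathbb R)$ and $\|f\|_\infty\le M$. Given $\varepsilon>0$, put $\eta=\varepsilon/(2+\varepsilon)$ and, for $m=(l,D)$,*

$$
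V_m(\beta)=\frac2n\sqrt{\frac{\kappa MD}{\beta}}+\frac{2M}{\eta\beta n}.
$$

*Then $\mathbb P_f(T_\alpha\le0)\le\beta$ whenever*

$$
\|f-f_0\|_2^2>(1+\varepsilon)\inf_{m\in\mathcal M}\big\{\|f-\Pi_mf\|_2^2+t_m(u_\alpha)_++V_m(\beta)\big\},\tag{2.2}
$$

*and more generally whenever some $m\in\mathcal M$ satisfies*

$$
(1-\eta)\|f-f_0\|_2^2>(1+\eta)\|f-\Pi_mf\|_2^2+t_m(u_\alpha)+V_m(\beta).\tag{2.3}
$$

COMMENTS. (i) The remainder in Theorem 1 of [6] also contains terms in $\|f\|_\infty\sqrt D/n$ and $D/n^2$, and it depends on $\|f_0\|_\infty$. None of this is needed here. The dependence on $\beta$ is left unspecified in that statement. Ours is polynomial, whereas the proof in [6] gives a logarithmic one.

(ii) Condition (2.2) is printed in [6] without the positive part. The proof given there establishes a condition of the form (2.3), and its last step requires $t_m(u_\alpha)\ge0$. This can fail, because the null mean of $\hat T_m$ is $-\|f_0-\Pi_mf_0\|_2^2$. We show in Section 4.5 that the statement without the positive part is false in general. Theorem 1 thus contains both the printed statement for nonnegative critical values and the condition actually proved in [6] for arbitrary ones.

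2.3. *Uniform separation rates.* The following bound makes Theorem 1 explicit.

PROPOSITION 1. *Suppose that $\|f_0\|_\infty\le M_0$. There is a constant $C$, depending only on $\kappa$, such that for all $m=(l,D)$ and $u\in\,]0,1[$,*

$$
t_m(u)\le\frac Cn\Big(\sqrt{M_0D\log(9/u)}+\frac{D\log^2(9/u)}n+\frac{M_0}u\Big).
$$

For positive $s,R,M$, consider the classes of [6],

$$
\mathcal B_s^{(l)}(R,M)=\big\{f:\ \|f\|_\infty\le M,\ \ \|f-\Pi_{(l,D)}f\|_2^2\le R^2D^{-2s}\text{ for all }D\in\mathbb D_l\big\},
$$

and set, for $z\ge1$,

$$
\Psi_n(z)=R^{2/(4s+1)}\Big(\frac{\sqrt z}n\Big)^{4s/(4s+1)}+R^2\Big(\frac{z^3}{n^2}\Big)^{2s}+\frac{\log n}n .
$$

COROLLARY 1. *Let $f_0$ be bounded, $n\ge16$ and $z=\log\log n$. Suppose that each $\mathcal D_l$ is either empty or equal to $\{2^J:\ 1\le 2^J\le n^2/z^3\}$. There is a constant $C=C(s,\alpha,\beta,M,\|f_0\|_\infty,\kappa)$ such that, if $\mathcal D_l\neq\varnothing$, every density $f\in\mathcal B_s^{(l)}(R,M)$ with $\|f-f_0\|_2^2>C\Psi_n(z)$ satisfies $\mathbb P_f(T_\alpha\le0)\le\beta$.*

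*In particular, when*

$$
z^{-s}(\log n)^{2s+1/2}/\sqrt n\ \le\ R\ \le\ n^{2s}/z^{3s+1/2},\tag{2.4}
$$

*the power is at least $1-\beta$ at every density $f$ of the class such that*

$$
\|f-f_0\|_2>\sqrt{3C}\,R^{1/(4s+1)}\Big(\frac{\sqrt{\log\log n}}n\Big)^{2s/(4s+1)}.
$$

COMMENT. This implies Corollary 1 of [6]. There the last term of $\Psi_n$ carries an extra factor $\log\log n$, and the range of $R$ is accordingly narrower.

**3. Testing a translation/scale family.**

3.1. *Description of the test.* Let $K=[\underline\mu,\overline\mu]\times[\underline\sigma,\overline\sigma]$ with $\underline\sigma>0$. For $\theta=(\mu,\sigma)\in K$, write $x^\theta=(x-\mu)/\sigma$. The variables $X_i^\theta$ have density $f^\theta=\sigma f(\sigma\cdot+\mu)$, and the null hypothesis is now that $f^\theta=f_0$ for some $\theta\in K$. A change of variables gives

$$
\|f^\theta-f_0\|_2^2=\sigma\Big\|f-\frac1\sigma f_0\Big(\frac{\cdot-\mu}\sigma\Big)\Big\|_2^2.\tag{3.1}
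$$

As in [6], we take $\varphi$ Lipschitz and $\mathcal D_3=\varnothing$. Let $\hat T_m(\theta)$ be the statistic $\hat T_m$ computed from $X_1^\theta,\dots,X_n^\theta$. Given real thresholds $\tilde q_m$, the test rejects when

$$
\tilde T_\alpha=\sup_{m\in\mathcal M}\Big(\inf_{\theta\in K}\hat T_m(\theta)-\tilde q_m\Big)>0 .
$$

3.2. *The power of the test.*

THEOREM 2. *Suppose that $f_0$ is bounded, $\|f\|_\infty\le M$, $\mathcal D_2\ne\varnothing$, and that:*

$(h_1)$ *$|f_0(x^\theta)-f_0(x^{\theta'})|\le C_{f_0}|x^\theta-x^{\theta'}|$ for all $\theta,\theta'\in K$ and all $x$ in the support of $f$;*

$(h_2)$ *$\mathbb E_f|X_1|\le\nu$.*

*For every $\varepsilon>0$ there is a constant $C=C(K,\varphi,\|f_0\|_\infty,C_{f_0},M,\nu,\beta,\varepsilon)>0$ with the following property. Put*

$$
\tilde V_D=\frac Cn\Big(\sqrt{D\log(n^2D)}+\frac{D\log^2(n^2D)}n+\log(n^2D)\Big).
$$

*Then $\mathbb P_f(\tilde T_\alpha\le0)\le\beta$ whenever*

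$$
\inf_{\theta\in K}\|f^\theta-f_0\|_2^2\ge(1+\varepsilon)\inf_{D\in\mathcal D_2}\Big\{\sup_{\theta\in K}\|f^\theta-\Pi_{(2,D)}f^\theta\|_2^2+\tilde V_D+(\tilde q_{(2,D)})_+\Big\}.\tag{3.2}
$$

COMMENT. This contains Theorem 2 of [6], where the thresholds are assumed positive and $(h_2)$ is a Bernstein condition on all the moments of $X_1$.

3.3. *Uniform separation rates.*

COROLLARY 2. *In the setting of Theorem 2, let $n\ge3$, $\tilde q_m=t_m(u_\alpha)$, $\mathcal D_1\subset\{2^J:\ 1\le2^J\le n^2\}$ and $\mathcal D_2=\{2^J:\ 1\le 2^J\le n^2/\log^3n\}$. Suppose that*

$$
\|f^\theta-\Pi_{(2,D)}f^\theta\|_2^2\le R^2\sigma^{1+2s}D^{-2s}\qquad\text{for all }\theta\in K,\ D\in\mathbb D_2 .
$$

*Then $\mathbb P_f(\tilde T_\alpha\le0)\le\beta$ whenever*

$$
\inf_{(\mu,\sigma)\in K}\Big\|f-\frac1\sigma f_0\Big(\frac{\cdot-\mu}\sigma\Big)\Big\|_2^2>C\,\Psi_n(\log n),
$$

*where $C=C(K,\varphi,\|f_0\|_\infty,C_{f_0},M,\nu,\alpha,\beta,s)$.*

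COMMENT. This is Corollary 3 of [6], under the weaker moment assumption.

**4. Proofs.** The letter $C$ denotes constants that may change from line to line. They depend only on the parameters allowed in the statement being proved.

4.1. *Proof of Theorem 1.* Fix $m=(l,D)$, and put

$$
d=\|f-f_0\|_2,\qquad b=\|f-\Pi_mf\|_2,\qquad g=\Pi_mf-f_0 .
$$

Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the scalar product and norm of $\ell^2(\mathcal L_m)$. Consider the independent centered vectors $\xi_i=\big(p_k(X_i)-\int p_kf\big)_{k\in\mathcal L_m}$. By (2.1) and orthonormality, for every $h\in\ell^2(\mathcal L_m)$,

$$
|\xi_i|^2\le4\kappa D,\qquad \mathbb E|\xi_i|^2\le\kappa D,\qquad
\mathbb E\langle\xi_i,h\rangle^2\le\int\Big(\sum_kh_kp_k\Big)^2f\le M|h|^2.\tag{4.1}
$$

Expanding the products in $\hat T_m$ and using $\|\Pi_mf\|_2^2=\|f\|_2^2-b^2$, we get Hoeffding's decomposition [10]:

$$
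\hat T_m=d^2-b^2+L+Z,\tag{4.2}
$$

$$
L=\frac2n\sum_{i=1}^n\big(g(X_i)-\mathbb Eg(X_i)\big),\qquad Z=\frac2{n(n-1)}\sum_{i<j}\langle\xi_i,\xi_j\rangle .
$$

The terms of each sum are centered and uncorrelated. By (4.1), $\mathbb E\langle\xi_1,\xi_2\rangle^2\le\kappa MD$. Hence

$$
\mathbb EZ^2\le\frac{4\kappa MD}{n^2},\qquad \mathbb EL^2\le\frac{4M\|g\|_2^2}n\le\frac{8M(d^2+b^2)}n.\tag{4.3}
$$

By Chebyshev's inequality, with probability at least $1-\beta$,

$$
|L+Z|\le\frac2n\sqrt{\frac{\kappa MD}\beta}+\sqrt{\frac{8M(d^2+b^2)}{\beta n}}\le V_m(\beta)+\eta(d^2+b^2).
$$

On this event $\hat T_m\ge(1-\eta)d^2-(1+\eta)b^2-V_m(\beta)$, which exceeds $t_m(u_\alpha)$ under (2.3). Finally, (2.2) implies (2.3) for some $m$, because $(1-\eta)(1+\varepsilon)=1+\eta$. $\square$

4.2. *Proofs of Proposition 1 and Corollary 1.*

4.2.1. *An exponential bound.* Up to constants, the next lemma is a special case of the inequalities in [8, 11]. We prove it directly.

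LEMMA 1. *Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in a separable real Hilbert space. Suppose that $|\xi_i|^2\le B$ and $\mathbb E\langle\xi_i,h\rangle^2\le M|h|^2$ for all $i$ and $h$, where $B,M>0$. Then, for all $x\ge1$,*

$$
\mathbb P\Big(\Big|\sum_{i<j}\langle\xi_i,\xi_j\rangle\Big|>3n\sqrt{MBx}+24nMx+24Bx^2\Big)\le4e^{-x}.
$$

PROOF. Put

$$
a=n\sqrt{MB/x}+8nM+8Bx,
$$

so that the threshold in the statement is $3ax$, and

$$
n^2MB\le a^2x,\qquad 8nM\le a,\qquad 8Bx\le a.\tag{4.4}
$$

Let $S_k=\sum_{i\le k}\xi_i$, $\Delta_k=\langle\xi_k,S_{k-1}\rangle$ and $W_k=\sum_{j\le k}\Delta_j$, empty sums being zero. We bound the probability of $\{|W_n|>3ax\}$ by distinguishing whether or not some increment exceeds $a$ in absolute value.

(a) *Small increments.* Let $\tau$ be the first $k\le n$ such that $|W_k|>3ax$, with $\tau=n$ if there is none. The event $\{k\le\tau\}$ is determined by $\xi_1,\dots,\xi_{k-1}$, and on this event

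$$
|S_{k-1}|^2=\sum_{i<k}|\xi_i|^2+2W_{k-1}\le nB+6ax .
$$

Fix a sign and put $Y_k=\pm\Delta_k\mathbb I_{k\le\tau}/a$. Given $\xi_1,\dots,\xi_{k-1}$, the variable $Y_k$ is centered. Its conditional variance is at most $M(nB+6ax)/a^2$, which is at most $2x/n$ by (4.4). Now

$$
e^y\,\mathbb I_{|y|\le1}\le1+y+y^2\qquad\text{for all }y\in\mathbb R,\tag{4.5}
$$

so successive conditioning gives

$$
\mathbb E\prod_{k=1}^ne^{Y_k}\mathbb I_{|Y_k|\le1}\le(1+2x/n)^n\le e^{2x}.
$$

If $|W_n|>3ax$ and $\max_k|\Delta_k|\le a$, the product equals $e^{\pm W_\tau/a}$, and it exceeds $e^{3x}$ for one of the two signs. Markov's inequality yields

$$
\mathbb P\big(|W_n|>3ax,\ \max_k|\Delta_k|\le a\big)\le2e^{-x}.
$$

(b) *Large increments.* Given $\xi_k$, the variable $\Delta_k/B=\sum_{i<k}\langle\xi_i,\xi_k\rangle/B$ is a sum of independent centered terms. Each term is bounded by $1$ in absolute value and has variance at most $M/B$. The exponential series shows that $e^{\lambda y}\le1+\lambda y+e^\lambda y^2$ for $|y|\le1$ and $\lambda\ge0$. Hence

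$$
\mathbb Ee^{\pm\lambda\Delta_k/B}\le\exp(e^\lambda nM/B).
$$

Take $e^\lambda=a/(nM)\ge 8$. Markov's inequality gives

$$
\mathbb P(|\Delta_k|>a)\le2q^r,\qquad\text{where } q=enM/a,\quad r=a/B .
$$

The three inequalities in (4.4) give, in turn, $nq\le erx$, $q\le e/8<e^{-1}$ and $r\ge8x$. Since $re^{-r}$ decreases on $[1,\infty[$ and $x\ge1$,

$$
\mathbb P\big(\max_k|\Delta_k|>a\big)\le2(nq)\,q^{r-1}\le2rxe^{2-r}\le16x^2e^{2-8x}\le2e^{-x}.
$$

Adding the bounds of (a) and (b) proves the lemma. $\square$

By (4.1), the lemma applies to the variable $Z$ of (4.2) with $B=4\kappa D$. Thus, for some $C=C(\kappa)$ and all $x\ge1$,

$$
\mathbb P_f\Big(|Z|>\frac Cn\Big(\sqrt{MDx}+Mx+\frac{Dx^2}n\Big)\Big)\le4e^{-x}.\tag{4.6}
$$

4.2.2. *The null quantiles.* When $f=f_0$, we have $d=0$ and $\|g\|_2=b$, so that $\hat T_m=(L-b^2)+Z$. By (4.3) and Chebyshev's inequality,

$$
\mathbb P_{f_0}\Big(L-b^2>\frac{2M_0}{nu}\Big)\le\frac{4M_0b^2/n}{\big(b^2+2M_0/(nu)\big)^2}\le\frac u2 .
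$$

Apply (4.6) with $M=M_0$ and $x=\log(9/u)$, for which $4e^{-x}<u/2$ and $x\le9/u$. It follows that $\hat T_m$ exceeds the bound in Proposition 1 with probability less than $u$. This proves Proposition 1. $\square$

4.2.3. *Choice of the resolution.* A union bound shows that $u_\alpha\ge\alpha/|\mathcal M|$, and here $|\mathcal M|\le C\log n$. Every $D\in\mathcal D_l$ is at most $\overline D=n^2/z^3$, so that $Dz^2/n\le\sqrt{Dz}$. Proposition 1 with $u=\alpha/|\mathcal M|$ therefore gives

$$
t_m(u_\alpha)_++V_m(\beta)\le C\,\frac{\sqrt{Dz}+\log n}n,\tag{4.7}
$$

where we take $\varepsilon=1$.

Let $D_*=(nR^2/\sqrt z)^{2/(4s+1)}$. Both $R^2D_*^{-2s}$ and $\sqrt{D_*z}/n$ equal the first term of $\Psi_n(z)$. Let $D$ be the largest element of $\mathcal D_l$ not exceeding $\max(D_*,1)$. Then $D\ge\min(D_*,\overline D)/2$, and so

$$
R^2D^{-2s}+\frac{\sqrt{Dz}+\log n}n\le4^sR^2\big(D_*^{-2s}+\overline D^{\,-2s}\big)+\frac{\sqrt{D_*z}+\sqrt z+\log n}n\le C\Psi_n(z).\tag{4.8}
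$$

The first assertion of Corollary 1 follows from (2.2), (4.7) and (4.8). The lower and upper bounds in (2.4) say, respectively, that the third and the second term of $\Psi_n(z)$ are at most the first. This gives the second assertion. $\square$

4.3. *Proof of Theorem 2.* Since $\tilde V_D\to\infty$ as $D\to\infty$, the infimum over $D$ in (3.2) is attained. Fix $m=(2,D)$ and put $\eta=\varepsilon/(2+\varepsilon)$. Let $d_\theta$ and $b_\theta$ be the quantities $d$ and $b$ of Section 4.1 for the density $f^\theta$, and set

$$
A=(1-\eta)\inf_{\theta\in K}d_\theta^2-(1+\eta)\sup_{\theta\in K}b_\theta^2 .
$$

At a minimizing $D$, (3.2) gives $A\ge(1+\eta)\big(\tilde V_D+(\tilde q_m)_+\big)>\tilde V_D+\tilde q_m$. It is thus enough to prove, for every $D$ and with a constant in $\tilde V_D$ independent of $D$, that

$$
\mathbb P_f\Big(\inf_{\theta\in K}\hat T_m(\theta)\ge A-\tilde V_D\Big)\ge1-\beta.\tag{4.9}
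$$

(a) *A fixed parameter.* Apply (4.2) to the sample $(X_i^\theta)$, whose density is bounded by $M'=\overline\sigma M$. We have

$$
\|\Pi_mf^\theta\|_\infty\le M'\|\varphi\|_1\sup_y\sum_k|\varphi(y-k)| .
$$

Hence $g=\Pi_mf^\theta-f_0$ is bounded, and $c=2\|g\|_\infty+4M'/\eta$ is at most $C$. The variables $Y_i=\big(\mathbb Eg(X_i^\theta)-g(X_i^\theta)\big)/c$ are independent, centered and bounded by $1$ in absolute value. By (4.5),

$$
\mathbb E\exp\Big(\sum_iY_i\Big)\le\exp(n\mathbb EY_1^2)\le\exp\big(2nM'(d_\theta^2+b_\theta^2)/c^2\big).
$$

Markov's inequality shows that, with probability at least $1-e^{-x}$,

$$
-L=\frac{2c}n\sum_iY_i\le\eta(d_\theta^2+b_\theta^2)+\frac{2cx}n .
$$

Together with (4.6), this gives, for all $\theta\in K$ and $x\ge1$,

$$
\mathbb P_f\Big(\hat T_m(\theta)<A-\frac Cn\Big(\sqrt{Dx}+x+\frac{Dx^2}n\Big)\Big)\le5e^{-x}.\tag{4.10}
$$

(b) *All parameters.* The bound in (4.10) does not depend on $\theta$. We therefore need continuity only for the statistic itself, and not for the terms of its decomposition.

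The function $H(y,y')=\sum_k\varphi(y-k)\varphi(y'-k)$ is Lipschitz, since $\varphi$ is bounded and Lipschitz and a bounded number of terms are nonzero at each point. The kernel of $\hat T_m$ is $DH(Dy,Dy')$, whose Lipschitz constant is then at most $CD^2$. Moreover, $|X_i^\theta-X_i^{\theta'}|\le C(1+|X_i|)|\theta-\theta'|$. Using $(h_1)$, we get almost surely, for all $\theta,\theta'\in K$,

$$
|\hat T_m(\theta)-\hat T_m(\theta')|\le CD^2\Big(1+\frac1n\sum_i|X_i|\Big)|\theta-\theta'|.
$$

Choose $G\subset K$ with $|G|\le Cn^2D^4$ such that every point of $K$ lies within $1/(nD^2)$ of $G$. By $(h_2)$ and Markov's inequality, $n^{-1}\sum_i|X_i|\le2\nu/\beta$ with probability at least $1-\beta/2$. On that event,

$$
\inf_{\theta\in K}\hat T_m(\theta)\ge\min_{\theta\in G}\hat T_m(\theta)-\frac Cn .
$$

Apply (4.10) at each point of $G$ with $x=\log(10|G|/\beta)\le C\log(n^2D)$. The exceptional probabilities sum to at most $\beta/2$, and (4.9) follows. $\square$

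4.4. *Proof of Corollary 2.* Put $z=\log n$ and $\varepsilon=1$. Again $u_\alpha\ge\alpha/|\mathcal M|$ and $|\mathcal M|\le C\log n$. For $D\in\mathcal D_2$, we have $\log(n^2D)\le4z$ and $Dz^2/n\le\sqrt{Dz}$. Proposition 1 then gives

$$
(\tilde q_{(2,D)})_++\tilde V_D\le C\,\frac{\sqrt{Dz}+\log n}{n}.
$$

The computation (4.8) holds for this value of $z$ as well, so the right-hand side of (3.2) is at most $C\Psi_n(z)$. We conclude by (3.1) and $\sigma\ge\underline\sigma$. $\square$

4.5. *The positive part in (2.2) cannot be omitted.* Take $\alpha,\beta<1/2$, $\mathcal M=\{m\}$ with $m=(1,1)$, and

$$
f_0=\tfrac32\mathbb I_{[0,1/2[}+\tfrac12\mathbb I_{[1/2,1[},\qquad f=f_0+4\delta\big(\mathbb I_{[1/2,3/4[}-\mathbb I_{[1/4,1/2[}\big),\qquad0\le\delta\le\tfrac14 .
$$

Both densities have supremum $3/2$. The number $N$ of observations in $[1/2,1[$ is binomial with parameters $n$ and $1/4+\delta$, and $\hat T_m=2N/n-3/4$. By the central limit theorem, $t_m(u_\alpha)=-1/4+2\gamma_n$, where $\sqrt n\,\gamma_n$ has a finite positive limit.

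Choose $\delta=\gamma_n+n^{-3/4}$. Since $\|f-\Pi_mf\|_2^2=1/4-2\delta+8\delta^2$,

$$
\|f-\Pi_mf\|_2^2+t_m(u_\alpha)=-2n^{-3/4}+O(1/n).
$$

The remainder $V_m(\beta)$, whether ours or that of [6], is $O(1/n)$. Without the positive part, the right-hand side of (2.2) would be negative for large $n$, and the condition would hold. However, $\mathbb E_f\hat T_m-t_m(u_\alpha)=2n^{-3/4}$, while the standard deviation of $\hat T_m$ is of order $n^{-1/2}$. The central limit theorem therefore gives $\mathbb P_f(T_\alpha\le0)\to1/2>\beta$. $\square$

## REFERENCES

[1] BENNETT, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[2] BICKEL, P. J. and RITOV, Y. (1995). An exponential inequality for U-statistics with applications to testing. *Probab. Engrg. Inform. Sci.* **9** 39–52.

[3] DANI, V., HAYES, T. P. and KAKADE, S. M. (2008). Stochastic linear optimization under bandit feedback. In *Proc. 21st Conference on Learning Theory* 355–366.

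[4] DUCHEMIN, Q., DE CASTRO, Y. and LACOUR, C. (2021). Three rates of convergence or separation via U-statistics in a dependent framework. arXiv:2106.12796.

[5] FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[6] FROMONT, M. and LAURENT, B. (2006). Adaptive goodness-of-fit tests in a density model. *Ann. Statist.* **34** 680–720. arXiv:math/0607013.

[7] FROMONT, M., LAURENT, B. and REYNAUD-BOURET, P. (2013). The two-sample problem for Poisson processes: Adaptive tests with a nonasymptotic wild bootstrap approach. *Ann. Statist.* **41** 1431–1461. arXiv:1203.3572.

[8] GINÉ, E., LATAŁA, R. and ZINN, J. (2000). Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II* 13–38. Birkhäuser, Boston.

[9] HARVEY, N. J. A., LIAW, C., PLAN, Y. and RANDHAWA, S. (2018). Tight analyses for non-smooth stochastic gradient descent. arXiv:1812.05217.

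[10] HOEFFDING, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

[11] HOUDRÉ, C. and REYNAUD-BOURET, P. (2003). Exponential inequalities, with constants, for U-statistics of order two. In *Stochastic Inequalities and Applications* 55–69. Birkhäuser, Basel.

[12] INGSTER, YU. I. (2000). Adaptive chi-square tests. *J. Math. Sci.* **99** 1110–1119.

[13] JOHANNES, J. and NEUBERT, B. (2025). Goodness-of-fit testing from observations with multiplicative measurement error. arXiv:2512.01838.

[14] ZHOU, D., GU, Q. and SZEPESVÁRI, C. (2020). Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. arXiv:2012.08507.
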